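\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand\ex{\ensuremath{\mathrm{ex}}}

\title{A short proof for the Tur\'an number of linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lidick\'y, Liu and Palmer [Electronic Journal of Combinatorics 20(2):\#P62, 2013]
found, for all large $n$, the largest size of an $n$-vertex graph that avoids a given
disjoint union of paths, and showed that only one graph attains it.
We prove their theorem in full by a short argument that treats all the paths at once.
The only tools are a depth-first search tree and the Erd\H{o}s--Gallai bound for a single path.
We also give a short proof of their theorem on star forests.
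\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $V(G)$ for the vertex set of a graph $G$,
$e(G)$ for its number of edges and $\delta(G)$ for its minimum degree.
For $X\subseteq V(G)$, the graph $G-X$ is obtained by deleting $X$, and $N(X)$ consists of
the vertices outside $X$ with a neighbor in $X$. An edge \emph{meets} $X$ if at least one of
its ends is in $X$. We identify a component with its vertex set.
A vertex is \emph{universal} if every other vertex is its neighbor.
The path of order $t$, that is, with $t$ vertices, is $P_t$.
A \emph{linear forest} is a disjoint union of paths and a \emph{star forest} is a disjoint
union of stars. In both cases every component is assumed to have an edge.

A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. The largest number of edges
in an $F$-free graph of order $n$ is the \emph{Tur\'an number} $\ex(n,F)$, and the graphs
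attaining it are \emph{extremal}. For forests the subject begins with the following theorem of
Erd\H{o}s and Gallai, which is the one extremal result that we use.

\begin{theorem}[\cite{EG}]\label{thm:EG}
Let $t\ge 2$. A graph of order $n$ with more than $\frac{t-2}{2}n$ edges contains $P_t$.
\end{theorem}

Erd\H{o}s and Gallai also settled the case of matchings, and Bushaw and Kettle~\cite{BK}
settled, for large $n$, the case of several paths of a common order.
Lidick\'y, Liu and Palmer then allowed the orders to differ.

\begin{theorem}[\cite{LLP}]\label{thm:paths}
Let $F$ be a linear forest with $k\ge2$ components, whose orders $v_1,\dots,v_k$ are not all
equal to $3$. Put $s=\sum_{i=1}^k\lfloor v_i/2\rfloor-1$, and put $c=1$ if every $v_i$ is odd
and $c=0$ if not. For all sufficiently large $n$,
\[
\ex(n,F)=s(n-s)+\binom{s}{2}+c,
\]
and there is exactly one extremal graph.
\end{theorem}

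The condition $k\ge 2$ is implicit in~\cite{LLP}. It is needed, as disjoint copies of $K_4$
show for $F=P_5$.

The original proof finds large common neighborhoods by a counting lemma from~\cite{BK},
handles two paths by a case analysis, quotes~\cite{BK} when their orders are equal, and
finishes by induction on $k$. Later approaches give more information for restricted classes of
forests. Yuan and Zhang~\cite{YZ} cover every $n$ when at most one $v_i$ is odd, starting from
the Tur\'an number of a path in connected graphs. Chen and Zhang~\cite{CZ} classify the large
connected $F$-free graphs of minimum degree at least $s$ when at most two $v_i$ are odd.
Zhu and Chen~\cite{ZC} do so when no $v_i$ is $3$, and obtain a polynomial bound on $n$ in that
case. Both classifications need a long case analysis. The extensions to forests of paths and
stars in~\cite{FCY,Zhang} take Theorem~\ref{thm:paths} as an input.

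In Section~\ref{sec:linear} we prove Theorem~\ref{thm:paths} with no induction on $k$, no
counting of common neighbors and no list of exceptional graphs. The point is that a path can
pass between two vertices of a set $U$ through any component of $G-U$ adjacent to both, so
such components can replace common neighbors. A depth-first search tree immediately supplies
a set $U$ with many of them.

Several ingredients come from earlier work. Finding many connected subgraphs attached to the
same set is a weak form of Simonovits's method of symmetric subgraphs~\cite{Sim74}, and the use
of depth-first search in graphs without long paths is standard in the theory of
tree-depth~\cite{NO}. Our first step is the minimum degree reduction used in~\cite{LLP}, applied
to sets of vertices in the spirit of progressive induction~\cite{Sim68}. Our last step, in which
edges outside $U$ lengthen the ends of a path, is adapted from~\cite{LLP}.

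The forests left out of Theorem~\ref{thm:paths}, in which every component is $P_3$, are covered
by a second theorem of Lidick\'y, Liu and Palmer.

\begin{theorem}[\cite{LLP}]\label{thm:stars}
Let $F$ be a star forest whose components have $d_1\ge\dots\ge d_k$ edges.
For all sufficiently large $n$,
\[
\ex(n,F)=\max_{1\le i\le k}\left\{(i-1)(n-i+1)+\binom{i-1}{2}
+\left\lfloor\frac{d_i-1}{2}(n-i+1)\right\rfloor\right\}.
\]
\end{theorem}

Section~\ref{sec:stars} contains a short proof of this theorem, which also identifies the
extremal graphs. Our aim throughout is simplicity rather than a good bound on $n$.
For a linear forest of order $m$ the argument gives a threshold of the form $2^{O(m^2)}$, which
is larger than the explicit thresholds in the papers above.

\section{Linear forests}\label{sec:linear}

Let $F$, $s$ and $c$ be as in Theorem~\ref{thm:paths}, and let $P^i$ be the component of $F$ of
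order $v_i$. Put $h_i=\lfloor v_i/2\rfloor$ and $m=\sum_i v_i$. Then $\sum_i h_i=s+1$ and
$h_i+1\le v_i$. Since $k\ge2$, we also have $1\le h_i\le s$.

Let $G_F(n)$ be the graph of order $n$ with $s$ universal vertices and exactly $c$ edges among
the other vertices. It has $s(n-s)+\binom s2+c$ edges. If a path in $G_F(n)$ uses $p$ of the
$s$ universal vertices, then deleting them leaves at most $p+1$ pieces with at most $c$ edges in
total, so the path has order at most $2p+1+c$. Thus a copy of $P^i$ uses at least $h_i$ of these
vertices, and $G_F(n)$ is $F$-free.

Call a graph $G$ \emph{heavy} if every nonempty set $X\subseteq V(G)$ meets more than
$(s-\frac12)|X|$ edges. It is enough to understand heavy graphs.

\begin{lemma}\label{lem:heavy}
If $G$ is a heavy $F$-free graph of order $n\ge(m2^m)^m$, then $G\subseteq G_F(n)$.
\end{lemma}

We deduce the theorem before proving the lemma.

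\begin{proof}[Proof of Theorem~\ref{thm:paths} from Lemma~\ref{lem:heavy}]
For a graph $H$ put $f(H)=e(H)-(s-\frac12)|V(H)|$, so that
$f(G_F(n))=\frac n2-\binom{s+1}{2}+c$.
Let $G$ be an $F$-free graph of large order $n$ with $e(G)\ge e(G_F(n))$.
Among the induced subgraphs $H$ of $G$ with $f(H)\ge f(G)$, choose one of least order $\ell$.
Then $f(H-X)<f(H)$ for every nonempty $X\subseteq V(H)$, which says that $H$ is heavy.
Moreover $\binom{\ell}{2}\ge f(H)\ge f(G_F(n))$, so $\ell$ is large when $n$ is.
Lemma~\ref{lem:heavy} gives $H\subseteq G_F(\ell)$, and therefore
\[
f(G_F(n))\le f(G)\le f(H)\le f(G_F(\ell))=f(G_F(n))-\frac{n-\ell}{2}.
\]
Hence $\ell=n$ and $G=H\subseteq G_F(n)$. As $e(G)\ge e(G_F(n))$, we get $G\simeq G_F(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
We have to find a set $U$ of $s$ vertices with $e(G-U)\le c$.
Heaviness applied to single vertices gives $\delta(G)\ge s$.
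Also, a nonempty set $X$ with $|N(X)|\le s-t$ spans more than $(t-\frac12)|X|$ edges.
So, for every integer $t\ge1$, Theorem~\ref{thm:EG} shows that
\begin{equation}\label{eq:EG}
\text{every nonempty set $X$ with $|N(X)|\le s-t$ contains a copy of $P_{2t+1}$.}
\end{equation}
Given $U\subseteq V(G)$, call a component $C$ of $G-U$ \emph{full} if $N(C)=U$.

\begin{claim}\label{cl:full}
For some set $U$, possibly empty, $G-U$ has at least $m$ full components.
\end{claim}

\begin{proof}
If $G$ has at least $m$ components, take $U=\emptyset$. Otherwise take a depth-first search tree
of a largest component. This is a rooted spanning tree such that every edge of the component
joins a vertex to one of its ancestors (see~\cite[Section~1.5]{Diestel}).
The tree has more than $n/m\ge(m2^m)^{m-1}$ vertices, and it has fewer than $m$ levels because
$F\subseteq P_m$. So some vertex $x$ has at least $m2^m$ children.

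Each child of $x$ forms, with its descendants, a connected set $C$ such that $N(C)$ lies on the
tree path from the root to $x$. There are fewer than $2^m$ possibilities for $N(C)$, so $m$ of
these disjoint sets have the same neighborhood $U$. Each of them is a full component of $G-U$.
\end{proof}

Fix such a set $U$ and put $d=\max\{s-|U|,0\}$.
Given $p\ge1$ distinct vertices $u_1,\dots,u_p$ of $U$ and $p-1$ full components, we can go from
each $u_j$ to $u_{j+1}$ through the $j$th component. The result is a path from $u_1$ to $u_p$ of
order at least $2p-1$, which we call a \emph{chain}.
A \emph{tail} at a vertex $u\in U$ is a path in $G-U$ that starts at a neighbor of $u$.

\begin{claim}\label{cl:path}
For $p\ge0$, any $p$ vertices of $U$ and any $p+1$ full components together contain a path of
order $2(p+d)+1$.
\end{claim}

\begin{proof}
For $p=0$ this is trivial if $d=0$ and follows from~\eqref{eq:EG} if $d\ge1$. Let $p\ge1$.
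Since $\delta(G-U)\ge d$, a path of order $d+1$ in $G-U$ can be grown greedily from any vertex.
Form a chain from the $p$ vertices and $p-1$ of the components, and use the other two components
to add a tail of order $d+1$ at each end. The order of the resulting path is at least
$(2p-1)+2(d+1)$.
\end{proof}

\begin{claim}\label{cl:size}
$|U|=s$.
\end{claim}

\begin{proof}
Put $p_i=\max\{h_i-d,0\}$. By Claim~\ref{cl:path}, we can build $P^i$ from any $p_i$ vertices of
$U$ and any $p_i+1\le v_i$ full components. There are enough full components for all $k$ paths,
and $G$ is $F$-free, so $\sum_i p_i>|U|$. As $\sum_i p_i\le s+1$, this gives $|U|\le s$.

Suppose that $|U|<s$, so $d=s-|U|\ge1$. Some $p_i$ is positive and thus equals $h_i-d$, while
$p_j\le h_j-1$ for every $j\ne i$. Since $k\ge2$, we get $\sum_j p_j\le(s+1)-d-1=|U|$, a
contradiction.
\end{proof}

\begin{claim}\label{cl:cost}
Every copy of $P^i$ in $G$ has at least $h_i$ vertices in $U$.
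\end{claim}

\begin{proof}
Otherwise the copy avoids at least $s-h_i+1=\sum_{j\ne i}h_j$ vertices of $U$ and at least
$m-v_i\ge\sum_{j\ne i}(h_j+1)$ full components. From these, Claim~\ref{cl:path} builds all the
other paths of~$F$.
\end{proof}

It remains to show that $e(G-U)\le c$. Choose $i$ with $v_i$ even if $c=0$, and with $v_i\ge5$
if $c=1$. Put $p=h_i-1$, so that $v_i=2p+2+c$. If $p=0$, then $P^i$ is an edge, and $G-U$ has no
edges by Claim~\ref{cl:cost}. So assume that $p\ge1$, and note that $s\ge p+1\ge2$.

Let $T$ be a tail at some $u\in U$, and let $C$ be a full component not containing $T$.
Take a chain that starts at $u$, has $p$ vertices in $U$, and avoids both $C$ and the component
containing $T$. Add $T$ at its start and a tail of order $\min\{|C|,2\}$ in $C$ at its end.
By Claim~\ref{cl:cost} the resulting path has order at most $v_i-1=(2p-1)+2+c$. Hence
\begin{equation}\label{eq:tail}
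|V(T)|+\min\{|C|,2\}\le 2+c.
\end{equation}
In particular, every tail has order at most $1+c$.

Now suppose that a component $D$ of $G-U$ has an edge. If $N(D)=\emptyset$, then
by~\eqref{eq:EG} it contains $P_{2s+1}\supseteq P^i$, contrary to Claim~\ref{cl:cost}.
So some $x\in D$ has a neighbor in $U$, and $D$ contains a tail $xy$. This is impossible if
$c=0$, so let $c=1$.

As there is no tail of order $3$, the only neighbor of $y$ in $D$ is $x$.
Since $\delta(G)\ge2$, the vertex $y$ has a neighbor in $U$. Thus $yx$ is a tail too, and the
only neighbor of $x$ in $D$ is $y$. So $D=\{x,y\}$. By heaviness $D$ meets at least $2s$ edges,
of which at least $2s-1$ go to $U$, and therefore $D$ is full.
If $G-U$ had two such components, then taking one as $T$ and the other as $C$ would
violate~\eqref{eq:tail}. Hence $e(G-U)\le1$.
\end{proof}

\section{Star forests}\label{sec:stars}

Now let $F=S^1\cup\dots\cup S^k$, where $S^i$ is a star with $d_i$ edges and
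$d_1\ge\dots\ge d_k$. Again $m$ denotes the order of $F$.

Let $F(n,i)$ be any graph obtained by adding $i-1$ universal vertices to a graph of order
$n-i+1$ with maximum degree at most $d_i-1$ and with $\lfloor\frac{d_i-1}{2}(n-i+1)\rfloor$
edges. Such regular or nearly regular graphs exist for large $n$. In $F(n,i)$, a copy of any of
$S^1,\dots,S^i$ must use one of the $i-1$ added vertices, so $F(n,i)$ is $F$-free.
Its number of edges is the $i$th term of the maximum in Theorem~\ref{thm:stars}, and
\[
e(F(n,i))=\left(i-1+\frac{d_i-1}{2}\right)n-O(1).
\]
We show that every extremal graph has this form. We begin by separating the vertices of large
degree, a standard device that Khormali and Palmer~\cite{KP} use for star forests in
hypergraphs.

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Let $G$ be an extremal graph of large order $n$, let $U$ be its set of vertices of degree at
least $m$, and write $|U|=i-1$. When we embed $F$, the leaves of stars centered in $U$ can be
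chosen last, greedily. It follows that $i\le k$ and that $G-U$ does not contain
$S^i\cup\dots\cup S^k$. Let $j\ge i$ be least such that $G-U$ does not contain
$S^i\cup\dots\cup S^j$.

Suppose that $j>i$, and let $X$ be the vertex set of a copy of $S^i\cup\dots\cup S^{j-1}$ in
$G-U$. At most $m^2$ edges meet $X$, and $G-U-X$ has maximum degree at most $d_j-1$. So for
large $n$,
\[
e(G)\le(i-1)n+m^2+\frac{d_j-1}{2}\,n<e(F(n,j)),
\]
although $G$ is extremal. Thus $j=i$, which means that $G-U$ has maximum degree at most $d_i-1$.
Hence $e(G)\le e(F(n,i))$. Equality must hold, and so $G$ is one of the graphs $F(n,i)$.
\end{proof}

\end{document}
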